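\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}_m}
\newcommand{\Dom}{\mathcal{D}_m}
\newcommand{\St}{\mathcal{S}_m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hn}{H^2_{\mathbf n}}
\newcommand{\Hm}{H^{-1}_{(0)}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Cahn--Hilliard equation with nonlinear diffusion]
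{The non-convex Cahn--Hilliard equation with nonlinear diffusion: a short proof of well-posedness and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Conti, Gatti, Giorgini and Schimperna on the Cahn--Hilliard equation with nonlinear diffusion, non-degenerate mobility and logarithmic potential. The main observation is that the failure of convexity of the free energy is controlled by the energy dissipation. This inequality is the basis for the energy equality, the smoothing effect and uniqueness, and the same computations serve in two and three dimensions. The \L ojasiewicz--Simon inequality is reduced to a semilinear problem without constraints by treating the Lagrange multiplier as an unknown. In two dimensions, we also obtain uniqueness of weak solutions and convergence to equilibrium for mobilities of class $C^1$.
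\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain with outer normal $\mathbf n$. We consider the system
\begin{equation}\label{CH}
\partial_t\phi=\Div(b(\phi)\nabla\mu),\qquad
\mu=\mu(\phi):=-\Div(a(\phi)\nabla\phi)+\frac{a'(\phi)}2|\nabla\phi|^2+\Psi'(\phi)
\end{equation}
in $\Omega\times(0,\infty)$, for an order parameter $\phi$ with values in $[-1,1]$, together with
\begin{equation}\label{BC}
\dn\phi=\dn\mu=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad \phi(0)=\phi_0 .
\end{equation}
Throughout the paper, the diffusion coefficient and the mobility satisfy
\[
a\in C^2([-1,1]),\quad b\in C^1([-1,1]),\quad 0<a_m\le a\le a_M,\quad 0<b_m\le b\le b_M,
\]
and, for some $0<\theta<\theta_0$,
\[
\Psi(s)=F(s)-\frac{\theta_0}2s^2,\qquad F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\]
The flow conserves the mean value $\overline\phi$. Its free energy and dissipation are
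\[
E(\phi)=\int_\Omega\frac{a(\phi)}2|\nabla\phi|^2+\Psi(\phi)\dx,\qquad
D(\phi)=\int_\Omega b(\phi)|\nabla\mu(\phi)|^2\dx .
\]

For constant $a$, we refer to \cite{AW,MZ} when $b$ is constant, and to \cite{BB,CGGG,GP} when it is not. For variable $a$, weak solutions were constructed by Schimperna and Paw\l ow \cite{SP} and, in a hydrodynamic setting, by Abels, Depner and Garcke \cite{ADG}. The uniqueness and smoothing results of \cite{SP} need the gradient part of $E$ to be convex. Conti, Gatti, Giorgini and Schimperna \cite{CGGS} removed this restriction and determined the longtime behavior. Their approach has since been applied to two-phase flows \cite{GLW}, and we know of no other proof of their theorems.

Our purpose is to prove all three theorems of \cite{CGGS} by a simpler route. The simplification comes from three observations.

\begin{itemize}
\item \emph{The dissipation controls the failure of convexity.} Let $A'=\sqrt a$. When $d=2$ and $\phi,\psi$ have the same mean and bounded energy, Taylor's formula and interpolation give
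\[
E(\psi)\ge E(\phi)+(\mu(\phi),\psi-\phi)+\tfrac38\|\nabla(A(\psi)-A(\phi))\|_{L^2}^2-C(1+D(\phi))\|\psi-\phi\|_{(H^1)'}^2 .
\]
The coefficient $1+D(\phi)$ is integrable in time along weak solutions. When $d=3$, it is replaced by its square. Applied to one solution at two times, the inequality gives the energy equality. Applied to consecutive steps of an implicit scheme, it gives regularity, and applied to two solutions, it gives uniqueness. It replaces the four separate sets of estimates for the quasilinear terms in \cite[Sections 6, 7 and 9]{CGGS}. The equation for $\mu$ is never differentiated in time, and we do not need the approximation scheme, chain rules and estimates that \cite{CGGS} imports from \cite{SP,CGGG}.

\item \emph{The Lagrangian is semilinear.} In terms of $A(\phi)$ and of the multiplier for the mass, stationary states are free critical points of a semilinear functional. The analysis of a quasilinear Hessian and the theory of gradient inequalities on Banach submanifolds \cite{Rupp}, used in \cite{CGGS}, can therefore be dropped.

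\item \emph{States with bounded energy and dissipation form a compact subset of $H^2$.} This holds in both dimensions, without separation from $\pm1$. As a result, one trapping lemma yields both convergence to equilibrium and Lyapunov stability.
\end{itemize}

Several ingredients are borrowed, although we include their proofs. The unknown $A(\phi)$ comes from \cite{ADG,SP}. Lemma \ref{L-ell} and the bounds \eqref{H2}--\eqref{W2p} follow \cite[Sections 3 and 5]{CGGS}, which build on \cite{GGW,MZ}. The mobility-dependent dual norm and the idea of estimating the growth of $D$ are due to Barrett and Blowey \cite{BB}, and the duality argument for $b\in C^2$ is from \cite{CGGG}. Inequalities in which the failure of convexity depends on the size of the gradient are the subject of the abstract theory of Degiovanni, Marino and Tosques \cite{DMT}. Our scheme is De Giorgi's minimizing movement scheme (see \cite{AGS}) with a frozen metric. Further credits are given where they apply. Apart from textbook functional analysis, we use without proof only the classical facts recalled in Section \ref{S-set}.

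\subsection{Main results}
Function spaces are over $\Omega$. We set $\Hn=\{v\in H^2:\dn v=0\}$ and $\Hm=\{f\in(H^1)':\langle f,1\rangle=0\}$. For $m\in(-1,1)$, let
\begin{gather*}
\V=\{\phi\in H^1:\ |\phi|\le1\text{ a.e.},\ \overline\phi=m\},\qquad
\Dom=\{\phi\in\V\cap\Hn:\ |\phi|<1\text{ a.e.},\ \mu(\phi)\in H^1\},\\
\St=\{\phi\in\Dom:\ \mu(\phi)\text{ is constant}\}.
\end{gather*}
A \emph{weak solution} on $[s,T]$ is a function $\phi\in C([s,T];L^2)$ with values in $\V$ and bounded energy, such that $\phi(t)\in\Dom$ for a.e.\ $t$, $\mu=\mu(\phi)\in L^2(s,T;H^1)$, $\partial_t\phi\in L^2(s,T;\Hm)$ and
\begin{equation}\label{weak}
\langle\partial_t\phi,v\rangle+(b(\phi)\nabla\mu,\nabla v)=0\qquad\forall\,v\in H^1,\ \text{a.e.\ in }(s,T).
\end{equation}
It is \emph{strong} if also $\mu\in L^\infty(s,T;H^1)$ and $\partial_t\phi\in L^2(s,T;H^1)$. A \emph{global} solution is a solution on every $[0,T]$. These classes contain the ones in \cite{CGGS}. The subscript $\uloc$ means that the norms over time intervals of unit length are uniformly bounded.

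\begin{theorem}[\L ojasiewicz--Simon inequality]\label{T-LS}
Let $d=2,3$, let $a$ be analytic in $(-1,1)$, and let $\psi\in\St$. There are $\vartheta\in(0,\frac12)$ and $C_L,\beta>0$ such that
\[
|E(\phi)-E(\psi)|^{1-\vartheta}\le C_L\big\|\mu(\phi)-\overline{\mu(\phi)}\big\|_{L^2}
\]
whenever $\phi\in\Hn$, $\overline\phi=m$ and $\|\phi-\psi\|_{H^2}\le\beta$.
\end{theorem}

\begin{theorem}\label{T-2D}
Let $d=2$ and $\phi_0\in\V$.
\begin{enumerate}
\item \underline{Existence}. Problem \eqref{CH}--\eqref{BC} has a global weak solution. For all $p\in[2,\infty)$,
\begin{equation}\label{class}
\begin{gathered}
\phi\in L^\infty(0,\infty;H^1)\cap L^4_\uloc([0,\infty);H^2)\cap L^2_\uloc([0,\infty);W^{2,p}),\\
\partial_t\phi\in L^2(0,\infty;\Hm),\quad \mu\in L^2_\uloc([0,\infty);H^1),\quad F'(\phi)\in L^2_\uloc([0,\infty);L^p).
\end{gathered}
\end{equation}
\item \underline{Uniqueness}. There is only one weak solution with datum $\phi_0$. If $b\in C^2([-1,1])$, two weak solutions with the same mean satisfy
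\begin{equation}\label{lip}
\|\phi_1(t)-\phi_2(t)\|_{\Hm}\le C\|\phi_1(0)-\phi_2(0)\|_{\Hm},\qquad 0\le t\le T,
\end{equation}
with $C$ determined by $\Omega,a,b,\Psi,T$ and the two initial energies.
\item \underline{Regularity}. For every $\tau>0$,
\begin{gather*}
\phi\in L^\infty(\tau,\infty;H^3)\cap C(\overline\Omega\times[\tau,\infty)),\qquad
\partial_t\phi\in L^\infty(\tau,\infty;\Hm)\cap L^2_\uloc([\tau,\infty);H^1),\\
\mu\in L^\infty(\tau,\infty;H^1)\cap L^2_\uloc([\tau,\infty);\Hn),
\end{gather*}
and \eqref{CH} holds almost everywhere. There is $\delta=\delta(\tau,E(\phi_0),m)>0$ such that $|\phi|\le1-\delta$ on $\overline\Omega\times[\tau,\infty)$. If $b\in C^2([-1,1])$, then $\mu\in L^2_\uloc([\tau,\infty);H^3)$.
\item \underline{Energy equality}. We have $\phi\in C([0,\infty);H^1)$ and
\begin{equation}\label{EE}
E(\phi(t))+\int_0^tD(\phi(s))\ds=E(\phi_0)\qquad\forall\,t\ge0.
\end{equation}
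\item \underline{Convergence}. If $a$ is analytic in $(-1,1)$, then $\phi(t)$ converges in $H^2$ to an element of $\St$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T-3D}
Let $d=3$ and $\phi_0\in\V$.
\begin{enumerate}
\item \underline{Existence}. Problem \eqref{CH}--\eqref{BC} has a global weak solution satisfying \eqref{class} with $p=6$.
\item \underline{Local strong solutions}. Let $\phi_0\in\Dom$ and $\|\mu(\phi_0)\|_{H^1}\le M$. There is a unique strong solution on $[0,T]$, for some $T=T(M,E(\phi_0),m)>0$. It satisfies $\phi\in L^\infty(0,T;W^{2,6})$ and $F'(\phi)\in L^\infty(0,T;L^6)$, and it solves \eqref{CH} almost everywhere.
\item \underline{Lyapunov stability}. Let $a$ be analytic in $(-1,1)$, and let $\psi$ be a local minimizer of $E$ on $\V$ for the $H^1$ topology. Given $\epsilon,M>0$, there is $\eta\in(0,1)$ with the following property. If $\phi_0$ is as in (2) and $\|\phi_0-\psi\|_{H^2}\le\eta$, then the strong solution is global, $\phi\in L^\infty(0,\infty;H^3)$, and $\|\phi(t)-\psi\|_{H^2}\le\epsilon$ for all $t\ge0$.
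\item \underline{Convergence}. The solution in (3) converges in $H^2$ to an element of $\St$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{CGGS}, except that uniqueness and convergence for $d=2$ are proved there for $b\in C^2$. The assertion $\mu\in L^2_\uloc([\tau,\infty);H^3)$ in \cite[Theorem 1.2(3)]{CGGS} has to be read under the hypothesis $b\in C^2$ of the item preceding it, since it can fail for $b\in C^1$; see Remark \ref{R-H3}.
\end{remark}

\section{Mathematical setting}\label{S-set}

\subsection{Notation and classical inequalities}
We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_*$ for the norm of $(H^1)'$. We fix an energy level $E_0$. Unless otherwise stated, the constants $C,c>0$ depend only on $\Omega,a,b,\Psi,m$ and $E_0$. We set
\[
K(\phi)=\sqrt{1+D(\phi)},\qquad \K_N=\{\phi\in\Dom:\ E(\phi)\le E_0,\ K(\phi)\le N\},\qquad q=\frac4{4-d}.
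\]
Thus $q=2$ if $d=2$, and $q=4$ if $d=3$. We use the Gagliardo--Nirenberg inequalities
\begin{gather}
\|v\|_4\le C\|v\|^{1-\frac d4}\|v\|_{H^1}^{\frac d4},\qquad
\|v\|_\infty\le C\|v\|^{1-\gamma}\|v\|_{W^{1,4}}^{\gamma},\quad\gamma=\frac{2d}{4+d}<1,\label{GN1}\\
\|\nabla v\|_{2p}^2\le C_p\|v\|_\infty\|v\|_{W^{2,p}},\qquad 2\le p<\infty,\label{GN2}
\end{gather}
and, for $d=2$, the Sobolev inequality $\|v\|_p\le C\sqrt p\,\|v\|_{H^1}$, $2\le p<\infty$.

We also use the inequality of \L ojasiewicz \cite{Loj}: if $\Gamma$ is real analytic near $0\in\R^n$, there are $\vartheta\in(0,\frac12)$ and $C>0$ such that
\begin{equation}\label{Loj}
|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|\qquad\text{for $\xi$ near }0.
\end{equation}

\subsection{The change of unknown}
Let $A(s)=\int_0^s\sqrt{a}$ and $B=A^{-1}$. Both functions are $C^3$ on compact intervals, with positive derivative. If $u=A(\phi)$, then
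\begin{equation}\label{change}
E(\phi)=\int_\Omega\frac12|\nabla u|^2+\Psi(\phi)\dx,\qquad \mu(\phi)=-A'(\phi)\Delta u+\Psi'(\phi).
\end{equation}
On $\V$, the energy is therefore bounded below, continuous in $H^1$ and lower semicontinuous in $L^2$, and its sublevels are compact in $L^2$. By \eqref{GN2}, $\phi\in\Hn$ if and only if $u\in\Hn$, and $\|\phi\|_{W^{2,p}}\le C_p\|u\|_{W^{2,p}}$.

\subsection{Elliptic problems}
A weak solution $v\in H^1$ of $-\Delta v=f$, $\dn v=0$, satisfies $\|v-\overline v\|_{W^{2,p}}\le C_p\|f\|_p$ for $2\le p<\infty$, and $\|v-\overline v\|_{H^3}\le C\|f\|_{H^1}$.

For $\phi\in\V$ and $f\in\Hm$, let $w=\G_\phi f\in H^1$ be the function with zero mean such that
\[
(b(\phi)\nabla w,\nabla v)=\langle f,v\rangle\quad\forall\,v\in H^1,\qquad\text{and set}\quad |f|_\phi^2=\langle f,\G_\phi f\rangle .
\]
The norms $|f|_\phi$, $\|\nabla\G_\phi f\|$ and $\|f\|_*$ are equivalent, uniformly in $\phi$. If $\phi\in C^1(\overline\Omega)$ and $f\in L^2$, testing with $v/b(\phi)$ shows that
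\begin{equation}\label{Gphi}
w\in\Hn,\qquad -b(\phi)\Delta w=f+b'(\phi)\nabla\phi\cdot\nabla w .
\end{equation}
As $H^2\subset W^{1,4}$, it follows that $w\in W^{2,4}$ if $f\in L^4$. Finally, \eqref{weak} implies
\begin{equation}\label{phit}
\mu-\overline\mu=-\G_\phi\partial_t\phi,\qquad \|\partial_t\phi\|_*\le C\sqrt{D(\phi)},\qquad\langle\partial_t\phi,\mu\rangle=-D(\phi).
\end{equation}

\section{The equation for the chemical potential}

In this section $u=A(\phi)$ and $X=H^1\cap L^\infty$.

\begin{lemma}\label{L-ell}
Let $\phi\in\V$ satisfy $|\phi|<1$ a.e.\ and $F'(\phi)\in L^1$. Let $f\in L^p$, $2\le p\le\infty$, and suppose that
\begin{equation}\label{L}
L(v):=(\nabla u,\nabla v)+\int_\Omega\frac{F'(\phi)-f}{A'(\phi)}\,v\dx
\end{equation}
vanishes for all $v\in X$. Then $u\in\Hn$, $-A'(\phi)\Delta u+F'(\phi)=f$, and
\[
\|F'(\phi)\|_p\le\sqrt{a_M/a_m}\,\|f\|_p,\qquad(-\Delta u,F'(\phi))\ge0 .
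\]
\end{lemma}

\begin{proof}
The truncation $g_k$ of $F'(\phi)$ at the levels $\pm k$ is a nondecreasing Lipschitz function of $\phi$, so $\nabla u\cdot\nabla g_k\ge0$. For $p<\infty$, the choice $v=|g_k|^{p-2}g_k$ gives $\|g_k\|_p\le\sqrt{a_M/a_m}\|f\|_p$. Let $k\to\infty$, and then $p\to\infty$ if needed. Elliptic regularity now yields $u\in\Hn$ and the equation. Finally, let $k\to\infty$ in $(-\Delta u,g_k)\ge0$.
\end{proof}

The lemma applies to every $\phi\in\Dom$, with $f=\mu(\phi)+\theta_0\phi$. Taking $p=\infty$, we see that
\begin{equation}\label{sepS}
\|\psi\|_\infty<1\qquad\forall\,\psi\in\St .
\end{equation}

\begin{lemma}\label{L-static}
Let $\phi\in\Dom$, $E(\phi)\le E_0$ and $K=K(\phi)$. Let $2\le p<\infty$, with $p\le6$ if $d=3$. Then
\begin{align}
\|\Delta u\|^2+\|\phi\|_{H^2}^2+\|\nabla\phi\|_4^4&\le CK,\label{H2}\\
\|\mu(\phi)\|_{H^1}+\|F'(\phi)\|_p+\|\phi\|_{W^{2,p}}&\le C_pK,\label{W2p}
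\end{align}
and the constant in \eqref{H2} does not depend on $m$. In particular, $\phi\in C^1(\overline\Omega)$. Moreover:
\begin{enumerate}
\item[(i)] if $d=2$, then $|\phi|\le1-\exp(-CK^4)$ on $\overline\Omega$;
\item[(ii)] if $\phi\in\K_N$ and $|\phi|\le1-\delta$ with $\delta>0$, then $\|\phi\|_{H^3}\le C(N,\delta)$;
\item[(iii)] $\K_N$ is compact in $H^2$, and $D$ is lower semicontinuous on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\mu(\phi)+\theta_0\phi$, so that $\|\nabla f\|\le CK$. By Lemma \ref{L-ell},
\begin{equation}\label{Du}
\sqrt{a_m}\,\|\Delta u\|^2\le(f,-\Delta u)=(\nabla f,\nabla u)\le CK,
\end{equation}
and \eqref{H2} follows from \eqref{GN2}. Next, consider the identity
\[
(\nabla u,\nabla(A'(\phi)v))+(F'(\phi),v)=(f,v)
\]
for $v=\phi-m$ and $v=1$. In both cases the first term is at most $C$ in absolute value. Since $|F'(s)|\le C_1F'(s)(s-m)+C_2$, the first choice and Poincar\'e's inequality give $\|F'(\phi)\|_1\le CK$. The second choice then gives $|\overline f|\le CK$. Hence $\|f\|_{H^1}\le CK$, and \eqref{W2p} follows from Lemma \ref{L-ell} and elliptic regularity.

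(i) Suppose that $|\phi(x_0)|\ge1-e^{-p}$ for some $p\ge2$. The Lipschitz constant of $\phi$ is at most $CK$, so $|\phi|\ge1-2e^{-p}$ on a set of measure at least $ce^{-2p}K^{-2}$. On this set $|F'(\phi)|\ge\theta p/4$. Thus, with constants independent of $p$,
\[
c\,p\,K^{-1}\le\|F'(\phi)\|_p\le C\|f\|_p\le C\sqrt p\,K,
\]
which forces $p\le CK^4$.

(ii) The function $\Delta u=(\Psi'(\phi)-\mu(\phi))/A'(\phi)$ is bounded in $H^1$. Hence $u$ and $\phi=B(u)$ are bounded in $H^3$.

(iii) By \eqref{W2p}, any sequence in $\K_N$ has a subsequence such that $\phi_n\to\phi$ in $C^1(\overline\Omega)$, and $\mu(\phi_n)\to\nu$ weakly in $H^1$ and strongly in $L^2$. As $F'(\phi_n)$ is bounded in $L^6$, Fatou's lemma gives $|\phi|<1$ a.e., and Vitali's theorem gives $F'(\phi_n)\to F'(\phi)$ in $L^2$. Therefore
\[
a(\phi_n)\Delta\phi_n=\Psi'(\phi_n)-\mu(\phi_n)-\tfrac12a'(\phi_n)|\nabla\phi_n|^2
\]
converges in $L^2$. It follows that $\phi_n\to\phi$ in $H^2$, $\nu=\mu(\phi)$ and $D(\phi)\le\liminf D(\phi_n)$.
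\end{proof}

The next lemma provides the Euler--Lagrange equation both for the discrete scheme and for local minimizers of $E$.

\begin{lemma}\label{L-min}
Let $\phi\in\V$ and $g\in H^1$. Suppose that, for every $\psi\in\V$,
\[
\liminf_{\eps\downarrow0}\frac{E(\phi+\eps(\psi-\phi))-E(\phi)}\eps\ge(g,\psi-\phi).
\]
Then $\phi\in\Dom$ and $\mu(\phi)-g$ is constant.
\end{lemma}

\begin{proof}
The gradient part of $E$ has derivative $(\nabla u,\nabla(A'(\phi)(\psi-\phi)))$ at $\eps=0$. The difference quotients of the convex function $F$ are bounded above and decrease as $\eps\downarrow0$. Taking $\psi=m$, monotone convergence gives $\int_\Omega F'(\phi)(m-\phi)\dx>-\infty$, where $F'(\pm1)=\pm\infty$. Hence $|\phi|<1$ a.e.\ and $F'(\phi)\in L^1$. Define $L$ by \eqref{L} with $f=g+\theta_0\phi+\ell$, where $\ell\in\R$. The hypothesis becomes
\[
L\big(A'(\phi)(\psi-\phi)\big)\ge0\qquad\forall\,\psi\in\V .
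\]
Fix $v_0=\chi(\phi)$, with $\chi\in C_c^1(-1,1)$ and $\int_\Omega v_0/A'(\phi)\dx=1$, and choose $\ell$ so that $L(v_0)=0$.

Call $v\in X$ admissible if $v\phi\le0$ on $\{|\phi|>1-\delta\}$ for some $\delta>0$. For such $v$, set $\sigma=\int_\Omega v/A'(\phi)\dx$. Then $\phi+\eps(v-\sigma v_0)/A'(\phi)\in\V$ for small $\eps>0$, so $L(v)\ge0$.

Now let $0\le v\in X$ and $\rho_k(s)=\min\{1,(k(1-s)-1)^+\}$. The two functions $\pm v\rho_k(\pm\phi)$ are admissible, and $\rho_k'\le0$. Thus
\[
0\le L(\pm v\rho_k(\pm\phi))\le\pm\int_\Omega\rho_k(\pm\phi)\Big(\nabla u\cdot\nabla v+\frac{F'(\phi)-f}{A'(\phi)}\,v\Big)\dx\longrightarrow\pm L(v)
\]
as $k\to\infty$. So $L=0$ on $X$, and Lemma \ref{L-ell} gives $\phi\in\Hn$ and $\mu(\phi)=g+\ell$.
\end{proof}

\section{The \L ojasiewicz--Simon inequality}

\begin{proof}[Proof of Theorem \ref{T-LS}]
Constants in this proof may depend on $\psi$.

\textbf{Step 1. The Lagrangian.} Let $V=\Hn\times\R$, $H=L^2\times\R$ and $z_0=(A(\psi),\mu(\psi))$. By \eqref{sepS}, for $z=(u,\ell)$ near $z_0$ in $V$ we may define
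\[
\mathcal L(z)=\int_\Omega\frac12|\nabla u|^2+\Psi(B(u))-\ell\,(B(u)-m)\dx .
\]
Its gradient with respect to the inner product of $H$ is
\[
\mathcal M(z)=\Big(-\Delta u+B'(u)\big(\Psi'(B(u))-\ell\big),\ \int_\Omega(m-B(u))\dx\Big).
\]
The point $z=(A(\phi),\overline{\mu(\phi)})$ tends to $z_0$ in $V$ as $\phi\to\psi$ in $\Hn$. If $\overline\phi=m$, it satisfies
\[
\mathcal L(z)=E(\phi),\qquad\mathcal M(z)=\Big(\frac{\mu(\phi)-\overline{\mu(\phi)}}{A'(\phi)},\,0\Big).
\]
In particular, $\mathcal M(z_0)=0$, and it suffices to prove that
\begin{equation}\label{LSfree}
|\mathcal L(z)-\mathcal L(z_0)|^{1-\vartheta}\le C\|\mathcal M(z)\|_H\qquad\text{for $z$ near $z_0$ in }V.
\end{equation}

\textbf{Step 2. Reduction to finite dimensions.} This is the classical argument of Simon \cite{Simon} and Jendoubi \cite{Jen}. The functions $B$ and $\Psi\circ B$ are analytic near the compact range of $A(\psi)$, with uniform Cauchy estimates. Since $H^2\subset C(\overline\Omega)$, the maps $\mathcal L:V\to\R$ and $\mathcal M:V\to H$ are analytic near $z_0$. We translate $z_0$ to the origin.

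The operator $S=\mathcal M'(0)$ is symmetric, being a Hessian. It differs from the isomorphism $(u,\ell)\mapsto(u-\Delta u,\ell)$ of $V$ onto $H$ by an operator which is bounded on $H$, hence compact from $V$ to $H$. So $S$ is Fredholm of index zero. Let $P$ be the $H$-orthogonal projection onto $\ker S$. Since $Sz\perp Pz$, the operator $S+P$ is injective, hence an isomorphism. Thus $\mathcal M+P$ has an analytic local inverse $\Theta$, and $\Gamma=\mathcal L\circ\Theta|_{\ker S}$ satisfies \eqref{Loj}.

For small $z$, put $\xi=Pz$ and $z'=\Theta(\xi)$. As $z=\Theta(\mathcal M(z)+\xi)$, we have $\|z-z'\|_V\le C\|\mathcal M(z)\|_H$. Hence $\|\mathcal M\|_H\le C\|\mathcal M(z)\|_H$ on the segment from $z$ to $z'$. Consequently,
\[
|\mathcal L(z)-\Gamma(\xi)|\le C\|\mathcal M(z)\|_H^2,\qquad|\nabla\Gamma(\xi)|\le C\|\mathcal M(z')\|_H\le C\|\mathcal M(z)\|_H .
\]
Since $2(1-\vartheta)\ge1$, these bounds and \eqref{Loj} give \eqref{LSfree}.
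\end{proof}

\section{A substitute for convexity}\label{S-key}

\subsection{The main inequality}
Let $\phi\in\Dom$ with $E(\phi)\le E_0$, and let $\psi\in\V$. We use the notation
\begin{equation}\label{not}
\Phi=\psi-\phi,\quad U=A(\psi)-A(\phi),\quad w=\G_\phi\Phi,\quad r=\|\Phi\|_*,\quad R=\|\nabla U\|.
\end{equation}
Since $U$ and $\Phi$ have the same sign and comparable size, and $\overline\Phi=0$,
\begin{equation}\label{rR}
\|\Phi\|^2+\|U\|^2\le C(\Phi,U)\le CrR .
\end{equation}
We may assume $r>0$. Given a number $\kappa\ge K(\phi)$, define $\lambda\ge1$ by
\[
\lambda^4r^2=R^2+\kappa^qr^2 .
\]
Every error term will have the form $G\lambda^jr^2$, with $G\ge0$ and $0<j<4$. By Young's inequality, for any $\eps>0$,
\begin{equation}\label{Young}
G\lambda^jr^2\le\eps R^2+C_\eps\big(\kappa^q+G^{\frac4{4-j}}\big)r^2 .
\end{equation}
In particular, since $\frac8{6-d}\le q$,
\begin{equation}\label{absorb}
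\big(\kappa^{\frac12}\lambda^{2+\frac d2}+\kappa\lambda^{1+\frac d2}\big)r^2\le\eps R^2+C_\eps\kappa^qr^2 .
\end{equation}

\begin{lemma}\label{L-scale}
We have $\|\Phi\|\le C\lambda r$, $\|\nabla w\|_4\le C\lambda^{d/4}r$, $\|\nabla w\|_\infty\le C\lambda^{d/2}r$, and
\[
\|\Phi\|_4+\|w\|_{W^{2,4}}+\|\nabla\phi\|_4\|\nabla w\|_\infty\le C\lambda^{1+\frac d4}r .
\]
\end{lemma}

\begin{proof}
Since $R\le\lambda^2r$, the bounds on $\Phi$ follow from \eqref{rR} and from \eqref{GN1} applied to $U$. By \eqref{H2}, $\|\nabla\phi\|_4\le C\kappa^{1/4}\le C\lambda^{1-d/4}$. Write $\|\nabla w\|_\infty=x\lambda^{d/2}r$. Then \eqref{Gphi} gives
\[
\|w\|_{W^{2,4}}\le C\big(\|\Phi\|_4+\|\nabla\phi\|_4\|\nabla w\|_\infty\big)\le C(1+x)\lambda^{1+\frac d4}r .
\]
As $\|\nabla w\|\le Cr$ and $\gamma(1+\frac d4)=\frac d2$, the second inequality in \eqref{GN1} yields $x\le C(1+x)^\gamma$. Hence $x\le C$. Finally, $\|\nabla w\|_4^2\le\|\nabla w\|\,\|\nabla w\|_\infty$.
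\end{proof}

\begin{proposition}\label{P-key}
With the notation \eqref{not},
\begin{gather}
E(\psi)\ge E(\phi)+(\mu(\phi),\Phi)+\tfrac38R^2-CK(\phi)^qr^2,\label{key}\\
E(\phi)-E(\psi)\le CK(\phi)^{q/2}\,r.\label{slope}
\end{gather}
If also $\psi\in\Dom$ and $E(\psi)\le E_0$, then
\begin{equation}\label{mono}
(\mu(\psi)-\mu(\phi),\Phi)-\int_\Omega|b(\psi)-b(\phi)|\,|\nabla\mu(\psi)|\,|\nabla w|\dx\ge\tfrac12R^2-C\big(K(\phi)+K(\psi)\big)^qr^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u=A(\phi)$ and $\kappa=K(\phi)$. By \eqref{change},
\[
E(\psi)-E(\phi)-(\mu(\phi),\Phi)=\tfrac12R^2-\big(\Delta u,U-A'(\phi)\Phi\big)+\int_\Omega\Psi(\psi)-\Psi(\phi)-\Psi'(\phi)\Phi\dx .
\]
Here $|U-A'(\phi)\Phi|\le C\Phi^2$, and the last integrand is at least $-\frac{\theta_0}2\Phi^2$. By \eqref{H2} and Lemma \ref{L-scale}, the right-hand side is therefore at least
\[
\tfrac12R^2-C(1+\|\Delta u\|)\|\Phi\|_4^2\ge\tfrac12R^2-C\kappa^{\frac12}\lambda^{2+\frac d2}r^2 .
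\]
So \eqref{key} follows from \eqref{absorb}.

If $\kappa^{q/2}r\le1$, then \eqref{slope} follows from \eqref{key} and $|(\mu(\phi),\Phi)|\le C\kappa r$. Otherwise it follows from $E(\phi)-E(\psi)\le C$.

For \eqref{mono}, take $\kappa=K(\phi)+K(\psi)$. Adding \eqref{key} to the same inequality with $\phi$ and $\psi$ exchanged gives $(\mu(\psi)-\mu(\phi),\Phi)\ge\frac34R^2-C\kappa^qr^2$. The integral in \eqref{mono} is at most $C\kappa\|\Phi\|\,\|\nabla w\|_\infty\le C\kappa\lambda^{1+d/2}r^2$, and \eqref{absorb} applies again.
\end{proof}

The only bound from Lemma \ref{L-static} used here is \eqref{H2}, so these constants do not depend on $m$.

\subsection{Energy equality}

\begin{proposition}\label{P-EE}
Let $\phi$ be a weak solution on $[0,T]$ with $K(\phi)^q\in L^1(0,T)$. Then \eqref{EE} holds on $[0,T]$ and $\phi\in C([0,T];H^1)$. This covers all weak solutions if $d=2$, and all strong solutions if $d=3$.
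\end{proposition}

\begin{proof}
The function $e(t)=E(\phi(t))$ is bounded and lower semicontinuous. Take $E_0=\sup e$. Uniformly in $s$,
\begin{equation}\label{holder}
\|\phi(s+h)-\phi(s)\|_*^2\le h\int_s^{s+h}\|\partial_t\phi\|_*^2\dt=o(|h|)\qquad\text{as }h\to0 .
\end{equation}
Thus \eqref{key} gives, for a.e.\ $s$,
\[
e(s+h)-e(s)\ge\big(\mu(s),\phi(s+h)-\phi(s)\big)-o(|h|)\,K(\phi(s))^q .
\]
Divide by $|h|$ and let $h\to0$ from either side. By \eqref{phit}, we obtain $e'=-D(\phi)$ in the sense of distributions. So $e$ agrees a.e.\ with a continuous primitive $\tilde e$ of $-D(\phi)$.

Fix $t\in[0,T]$. Since $K(\phi)^q$ is integrable and $|s-t|^{-1}$ is not, there are $s_n\to t$ with $\phi(s_n)\in\Dom$, $e(s_n)=\tilde e(s_n)$ and $|s_n-t|K(\phi(s_n))^q\to0$. Then \eqref{slope} and \eqref{holder} give $\tilde e(t)\le e(t)$, while lower semicontinuity gives $e(t)\le\tilde e(t)$. This proves \eqref{EE}.

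Since $e$ and $\int_\Omega\Psi(\phi)\dx$ are continuous, so is $\|\nabla A(\phi)\|$. The map $t\mapsto A(\phi(t))$ is weakly continuous in $H^1$, hence strongly continuous. The same then holds for $\phi$.
\end{proof}

\section{Existence and regularity}

We construct weak and strong solutions by the same scheme.

\begin{proposition}\label{P-ex}
Let $\phi_0\in\V$ and $E(\phi_0)\le E_0$. There is a global weak solution with datum $\phi_0$ such that $E(\phi(t))\le E(\phi_0)$ and $\int_0^\infty D(\phi)\dt\le C$. It has the following further properties.
\begin{enumerate}
\item[(i)] If $d=2$ and $0<\tau\le1$, it is strong on every $[\tau,T]$. For all $t\ge\tau$, we have $\phi(t)\in\Dom$ and
\begin{equation}\label{smooth}
K(\phi(t))^2+\int_t^{t+1}\|\nabla\partial_tA(\phi)\|^2\ds\le\frac C\tau,\qquad\int_t^{t+1}\|\partial_t\phi\|_{H^1}^2\ds\le C(\tau).
\end{equation}
\item[(ii)] If $d=3$ and $\phi_0\in\K_N$, it is strong and takes values in $\K_{2N}$ on $[0,T_N]$, where $T_N=cN^{-10}$.
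\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. The scheme.} Fix $h\in(0,1)$. Given $\phi_n$, let $\phi_{n+1}$ be a minimizer of
\[
\psi\mapsto E(\psi)+\frac1{2h}|\psi-\phi_n|_{\phi_n}^2\qquad\text{on }\V .
\]
It exists by the direct method. We use the notation \eqref{not} for $(\phi,\psi)=(\phi_n,\phi_{n+1})$, and write $\mu_n,b_n,K_n,u_n$ for the values of $\mu,b,K,A$ at $\phi_n$. Lemma \ref{L-min} with $g=-w/h$ shows that $\phi_{n+1}\in\Dom$ and $\nabla w=-h\nabla\mu_{n+1}$, that is,
\begin{equation}\label{disc}
(\phi_{n+1}-\phi_n,v)+h(b_n\nabla\mu_{n+1},\nabla v)=0\qquad\forall\,v\in H^1 .
\end{equation}
In particular, $r\le Ch\|\nabla\mu_{n+1}\|$. Comparison with the competitor $\phi_n$ gives
\begin{equation}\label{discE}
\frac{b_m}2h\|\nabla\mu_{n+1}\|^2\le E(\phi_n)-E(\phi_{n+1}),\qquad\text{hence}\quad h\sum_{n\ge1}D(\phi_n)\le C .
\end{equation}

\textbf{Step 2. Growth of the dissipation.} Suppose that $\phi_n\in\Dom$, which is always true for $n\ge1$. By \eqref{discE} and \eqref{slope}, $K_{n+1}\le CK_n^{q/2}$. Taking $v=\mu_{n+1}-\mu_n$ in \eqref{disc}, we find
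\begin{align*}
\frac2h(\mu_{n+1}-\mu_n,\Phi)&\le\int_\Omega b_n\big(|\nabla\mu_n|^2-|\nabla\mu_{n+1}|^2\big)\dx\\
&\le K_n^2-K_{n+1}^2+\frac1h\int_\Omega|b_{n+1}-b_n|\,|\nabla\mu_{n+1}|\,|\nabla w|\dx .
\end{align*}
So \eqref{mono} gives $K_{n+1}^2+R^2/h\le K_n^2+Ch(K_n+K_{n+1})^{q+2}$. With $y_n=K_n^2$, we conclude that
\begin{equation}\label{rec}
y_{n+1}+h\Big\|\nabla\frac{u_{n+1}-u_n}h\Big\|^2\le y_n+Chy_n^\sigma,\qquad
\sigma=\begin{cases}2,&d=2,\\6,&d=3.\end{cases}
\end{equation}

Let $d=2$. If $1\le j\le n$ and $(n-j)h\le1$, then $h\sum_{i=j}^ny_i\le C$ by \eqref{discE}. Since $y_{i+1}\le y_i\exp(Chy_i)$, it follows that $y_n\le Cy_j$. Multiplying by $h$ and summing over these $j$, we get
\begin{equation}\label{y2}
y_n\le\frac C{\min\{nh,1\}} .
\end{equation}
Let $d=3$ and $y_0\le N^2$. If the constant $c$ in $T_N$ is small, induction on \eqref{rec} gives
\begin{equation}\label{y3}
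y_n\le N^2+Cnh(4N^2)^6\le4N^2\qquad\text{for }nh\le2T_N .
\end{equation}

\textbf{Step 3. The limit $h\to0$.} Let $\phi^h=\phi_n$ on $((n-1)h,nh]$, and let $\hat\phi^h$ be the piecewise affine interpolant. Both are bounded in $H^1$. By \eqref{disc} and \eqref{discE}, $\partial_t\hat\phi^h$ is bounded in $L^2(0,\infty;\Hm)$, and $\|\phi_{n+1}-\phi_n\|_*\le C\sqrt h$. We use $\|v\|^2\le\|v\|_*\|v\|_{H^1}$ and the Arzel\`a--Ascoli theorem. Along a subsequence, $\hat\phi^h$, $\phi^h$ and $\phi^h(\cdot-h)$ converge to the same $\phi\in C([0,\infty);L^2)$, in $L^2$ locally uniformly in time, and almost everywhere.

By \eqref{discE} and Lemma \ref{L-static}, the functions $\mu(\phi^h)$, $A(\phi^h)$ and $F'(\phi^h)$ are bounded in $L^2(0,T;H^1)$, $L^2(0,T;\Hn)$ and $L^2(0,T;L^2)$, respectively, for each $T$. We may assume that they converge weakly. Fatou's lemma gives $|\phi|<1$ a.e., and the last two limits are $A(\phi)$ and $F'(\phi)$. The coefficients $A'(\phi^h)$ and $b(\phi^h(\cdot-h))$ converge boundedly almost everywhere. We can thus pass to the limit in \eqref{disc} and in the formula \eqref{change} for $\mu$. So $\phi$ is a weak solution, and the bounds on $E$ and $\int D$ follow by lower semicontinuity.

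By Lemma \ref{L-static}(iii), the bounds \eqref{y2} and \eqref{y3} pass to the limit at each time. Summing \eqref{rec} bounds the difference quotients of $\nabla u_n$ in $L^2$ of space and time. For $d=2$, the sum over the steps meeting $(t,t+1)$ is at most $(1+Ch\sum y_n)\max y_n\le C/\tau$ for small $h$. By \eqref{rR}, the difference quotients of $u_n$ are then bounded in $L^2$ as well. Hence $\partial_tA(\phi)$ is square integrable with values in $H^1$ on the stated intervals. So is $\partial_t\phi=\partial_tA(\phi)/A'(\phi)$, because $\nabla\phi$ is bounded there by \eqref{W2p}.
\end{proof}

\section{Uniqueness}

By Lemma \ref{L-static}(iii) and continuity in $L^2$, a strong solution with energy at most $E_0$ lies in some fixed $\K_N$ at every time, and is continuous with values in $H^2$.

\begin{proposition}\label{P-un}
Let $\phi_1$ be a strong solution and $\phi_2$ a weak solution on $[s,T]$, with the same mean and with energies at most $E_0$. Put $\kappa=K(\phi_1)+K(\phi_2)$. Then $y=|\phi_2-\phi_1|_{\phi_1}^2$ is absolutely continuous and
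\begin{equation}\label{gron}
y'\le C\big(\kappa^q+\|\partial_t\phi_1\|^{\frac8{8-d}}\big)\,y\qquad\text{a.e.\ in }(s,T).
\end{equation}
If $b\in C^2([-1,1])$, then $y'\le C\kappa^qy$. The constants do not depend on $m$.
\end{proposition}

\begin{proof}
We use \eqref{not} with $(\phi,\psi)=(\phi_1,\phi_2)$, and write $b_i=b(\phi_i)$, $\mu_i=\mu(\phi_i)$. The function $w$ is continuous in $H^1$, because $b_1$ is continuous in $L^\infty$ and $\Phi$ in $L^2$. Lemma \ref{L-scale}, with $K(\phi_1)$ in place of $\kappa$, shows that $\|w\|_{W^{2,4}}\le C(R+K(\phi_1)^{q/2}r)$ is bounded. Hence $w$ is continuous in $W^{1,4}$. The definition of $w$ gives
\[
y(t)-y(t')=\big(\Phi(t)-\Phi(t'),w(t)+w(t')\big)-\int_\Omega\big(b_1(t)-b_1(t')\big)\nabla w(t)\cdot\nabla w(t')\dx .
\]
Since $\Phi\in H^1(s,T;\Hm)$ and $b_1\in H^1(s,T;L^2)$, the function $y$ is absolutely continuous and
\[
y'=2\langle\partial_t\Phi,w\rangle-I,\qquad I=\int_\Omega\partial_t\phi_1\,b'(\phi_1)|\nabla w|^2\dx .
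\]
Both terms vanish when $r=0$. When $r>0$, \eqref{weak} and \eqref{mono} give
\[
\langle\partial_t\Phi,w\rangle=-(\mu_2-\mu_1,\Phi)-\big((b_2-b_1)\nabla\mu_2,\nabla w\big)\le-\tfrac12R^2+C\kappa^qr^2 .
\]
By Lemma \ref{L-scale}, $|I|\le C\|\partial_t\phi_1\|\lambda^{d/2}r^2$. As $r^2\le Cy$, \eqref{Young} yields \eqref{gron}. If $b\in C^2$, we take instead $v=b'(\phi_1)|\nabla w|^2$ in \eqref{weak} for $\phi_1$, and obtain
\[
|I|\le C\kappa\|\nabla v\|\le C\kappa\big(\|\nabla\phi_1\|_4\|\nabla w\|_\infty+\|w\|_{W^{2,4}}\big)\|\nabla w\|_4\le C\kappa\lambda^{1+\frac d2}r^2 .
\]
Now \eqref{absorb} gives $y'\le C\kappa^qy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2D}, parts (1)--(4)]
Part (1) follows from Proposition \ref{P-ex}, \eqref{H2}, \eqref{W2p} and \eqref{phit}. Part (4) is Proposition \ref{P-EE}.

For part (2), let $\phi_1$ be the solution from Proposition \ref{P-ex}, and let $\phi_2$ be any weak solution with the same datum. Then \eqref{gron} holds for positive times, and $y(s)=o(s)$ as $s\to0$ by \eqref{holder}. As in \eqref{rR}, $\|\partial_t\phi_1\|^2\le C\|\partial_t\phi_1\|_*\|\nabla\partial_tA(\phi_1)\|$. So H\"older's inequality and \eqref{smooth} give
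\[
\int_s^{2s}\|\partial_t\phi_1\|^{\frac43}\dt\le Cs^{\frac13}\Big(\int_s^{2s}\|\partial_t\phi_1\|_*^2\dt\Big)^{\frac13}s^{-\frac13}\longrightarrow0\qquad\text{as }s\to0 .
\]
Also $\int_s^{2s}\kappa^2\dt\to0$. By Gronwall's lemma, $y(2s)\le2y(s)$ for all small $s$. Hence $y(s)\le2^ky(2^{-k}s)\to0$ as $k\to\infty$. Thus $y$ vanishes for small times, and then for all times by \eqref{gron}.

In particular, every weak solution has the properties in Proposition \ref{P-ex}. Let $b\in C^2$, and let $\phi_1,\phi_2$ be two weak solutions with the same mean. Take for $E_0$ the larger initial energy, so that $\int_0^T\kappa^2\dt\le C(1+T)$. Integrating $y'\le C\kappa^2y$ over $[s,t]$ and letting $s\to0$ gives \eqref{lip}.

For part (3), \eqref{smooth} shows that $\phi(t)$ stays in a fixed $\K_N$ for $t\ge\tau$. The assertions on $\phi$ and $\partial_t\phi$, the separation and the $H^1$ bound on $\mu$ follow from Lemma \ref{L-static}, \eqref{smooth} and \eqref{phit}. By \eqref{Gphi} and \eqref{phit}, for a.e.\ $t$,
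\begin{equation}\label{muell}
\mu\in\Hn,\qquad b(\phi)\Delta\mu=\partial_t\phi-b'(\phi)\nabla\phi\cdot\nabla\mu .
\end{equation}
So \eqref{CH} holds a.e., and $\|\mu\|_{H^2}\le C(\tau)(1+\|\partial_t\phi\|)$. If $b\in C^2$, we use that $\phi$ is bounded in $W^{2,4}$ to deduce from \eqref{muell} that $\|\Delta\mu\|_{H^1}\le C(\tau)(\|\partial_t\phi\|_{H^1}+\|\mu\|_{H^2})$. This gives the $H^3$ bound on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3D}, parts (1)--(2)]
Existence and the stated bounds follow from Proposition \ref{P-ex} with $N^2=1+b_MM^2$, Lemma \ref{L-static} and \eqref{phit}. The equation holds a.e.\ as in \eqref{muell}. For two strong solutions the coefficient in \eqref{gron} is integrable, so Gronwall's lemma gives uniqueness.
\end{proof}

\begin{remark}\label{R-H3}
Let $d=2$, and let $b'$ be continuous and nowhere differentiable. Suppose that $\mu(t)\in H^3$ for a.e.\ $t>0$. For a.e.\ $t$, the function $g=\nabla\phi\cdot\nabla\mu$ then belongs to $H^2$, and $b'(\phi)g\in H^1$ by \eqref{muell}. Near a point where $g\ne0$, we would have $b'(\phi)\in H^1$ with $\phi$ a $C^1$ coordinate. Then $b'$ would be absolutely continuous on an interval, which is impossible. So $g\equiv0$, and \eqref{Du} gives $\|\Delta A(\phi(t))\|\le C$ for a.e.\ $t$. This forces $\phi_0\in H^2$. For such $b$, the $H^3$ regularity of $\mu$ therefore fails for every $\phi_0\in\V\setminus H^2$.
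\end{remark}

\section{Convergence to equilibrium and Lyapunov stability}

In this section $a$ is analytic in $(-1,1)$. We combine the usual length estimate \cite{Simon} with the compactness of $\K_N$. States with bounded dissipation also play a central role in the convergence proof of \cite{GP} for constant $a$.

\begin{lemma}\label{L-trap}
Given $\psi\in\St$, $N\ge1$ and $\epsilon>0$, there is $\eta>0$ with the following property. Let $\phi$ be a strong solution on any interval $[s,T]$, with values in $\K_N$, such that $E(\phi(t))\ge E(\psi)$ whenever $\|\phi(t)-\psi\|_{H^2}\le\epsilon$. If $\|\phi(s)-\psi\|_{H^2}\le\eta$, then $\|\phi(t)-\psi\|_{H^2}<\epsilon$ on $[s,T]$.
\end{lemma}

\begin{proof}
We may assume $\eta<\epsilon\le\beta$, with $\beta$ from Theorem \ref{T-LS}. By compactness, there is $\rho>0$ such that $\|\chi-\psi\|_*\ge\rho$ for all $\chi\in\K_N$ with $\|\chi-\psi\|_{H^2}=\epsilon$. Suppose that $t$ is the first time at which $\|\phi(t)-\psi\|_{H^2}=\epsilon$. On $[s,t]$, the function $e=E(\phi)-E(\psi)$ is nonnegative, and $e'=-D(\phi)$ by Proposition \ref{P-EE}. While $e>0$, Theorem \ref{T-LS}, Poincar\'e's inequality and \eqref{phit} give
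\[
-(e^\vartheta)'=\vartheta e^{\vartheta-1}D(\phi)\ge c\sqrt{D(\phi)}\ge c\|\partial_t\phi\|_* ,
\]
with constants depending on $\psi$. If $e$ reaches zero, then $\partial_t\phi=0$ from that time up to $t$. In either case,
\[
\rho\le\|\phi(t)-\psi\|_*\le\|\phi(s)-\psi\|_*+C\big(E(\phi(s))-E(\psi)\big)^\vartheta .
\]
Since $E$ is continuous, this is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2D}, part (5)]
For $t\ge1$ the solution is strong and stays in a fixed $\K_N$. Since $\int_1^\infty D(\phi)\dt<\infty$, there are $t_n\to\infty$ with $D(\phi(t_n))\to0$. By Lemma \ref{L-static}(iii), we may assume that $\phi(t_n)\to\psi$ in $H^2$, with $\psi\in\K_N$ and $D(\psi)=0$. Thus $\psi\in\St$, and $E(\phi(t))$ decreases to $E(\psi)$. Given $\epsilon>0$, Lemma \ref{L-trap} with $s=t_n$ and $n$ large shows that $\|\phi(t)-\psi\|_{H^2}<\epsilon$ for all $t\ge t_n$.
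\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3D}, parts (3)--(4)]
We restart the solution at times of small dissipation, as in \cite{LL,CGGS}. By Lemma \ref{L-min} with $g=0$, we have $\psi\in\St$. In view of \eqref{sepS}, we may decrease $\epsilon$ so that, for some $\delta>0$,
\[
E(\chi)\ge E(\psi)\quad\text{and}\quad|\chi|\le1-\delta\qquad\text{for all }\chi\in\V\cap H^2\text{ with }\|\chi-\psi\|_{H^2}\le\epsilon .
\]
Set $E_0=E(\psi)+1$ and $N^2=2+b_MM^2$, and let $T=T_N$ be as in Proposition \ref{P-ex}. Take $\eta\in(0,1)$ as in Lemma \ref{L-trap} for $\K_{2N}$, and so small that $E(\phi_0)\le E(\psi)+\min\{1,T/2\}$. Then $\phi_0\in\K_N$.

Suppose that the strong solution exists on $[0,s+T]$ with values in $\K_{2N}$. This is true for $s=0$. By Lemma \ref{L-trap}, it stays within distance $\epsilon$ of $\psi$ in $H^2$. The energy equality then gives
\[
\int_0^{s+T}D(\phi)\dt\le E(\phi_0)-E(\psi)\le T/2 .
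\]
So there is $s'\in[s+T/2,s+T]$ with $D(\phi(s'))\le1$, and hence $\phi(s')\in\K_N$. By Proposition \ref{P-ex}(ii) and uniqueness, the solution extends to $[0,s'+T]$ with values in $\K_{2N}$. By induction, it is global, stays in $\K_{2N}$, and remains within distance $\epsilon$ of $\psi$. Lemma \ref{L-static}(ii) bounds it in $H^3$, which proves (3). The proof of Theorem \ref{T-2D}(5) now applies unchanged and gives (4).
\end{proof}

\end{document}
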